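\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,algoruled]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\opt}{\textnormal{opt}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\UFP}{\textnormal{\textsf{UFP}}}
\newcommand{\BagUFP}{\textnormal{\textsf{BagUFP}}}
\newcommand{\PTAS}{\textnormal{\textsf{PTAS}}}
\newcommand{\EPTAS}{\textnormal{\textsf{EPTAS}}}
\newcommand{\FPTAS}{\textnormal{\textsf{FPTAS}}}
\newcommand{\pE}{\textnormal{\textsf{p-EPTAS}}}
\newcommand{\pF}{\textnormal{\textsf{p-FPTAS}}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Short Proofs for Unsplittable Flow on a Short Path}
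\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Unsplittable Flow on a Path (\UFP) asks for a most profitable set of tasks that can be routed together on a capacitated path with $m$ edges. In \BagUFP\ the tasks also come in bags, and no two selected tasks may share a bag. With $m$ as the parameter, \BagUFP\ has a parameterized \EPTAS, while even \UFP\ has no parameterized \FPTAS\ unless FPT${}={}$W[1] [Doron-Arad, Grandoni, Kulik'24].

We give a short and elementary proof of the parameterized \EPTAS\ for \BagUFP. The central lemma of the original analysis, proved there by a shifting argument and a bipartite matching, is replaced by one swap chosen by averaging. The same argument lowers the running time to $(m/\eps)^{O(m/\eps)}$ times a polynomial in the input size. Separately, we give a short proof of the lower bound.
\end{abstract}

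\section{Introduction}

An instance of Unsplittable Flow on a Path (\UFP) consists of a path $G=(V,E)$ with $m$ edges, a capacity $u(e)\in\mathbb{N}$ for each edge, and a set $T$ of $n$ tasks. Task $i$ has a demand $d(i)\in\mathbb{N}$, which it places on every edge of a subpath $P(i)$, and it pays a profit $w(i)\in\mathbb{N}$ if selected. A set $S\subseteq T$ is \emph{feasible} if $\sum_{i\in S:\,e\in P(i)}d(i)\le u(e)$ for all $e\in E$, and one looks for a feasible set of largest total profit. In \BagUFP\ the input also includes a partition $\cB$ of $T$ into \emph{bags}, and a feasible set may not contain two tasks of one bag. If the edges are time slots and the capacity is a shared resource, then a bag lists the alternative ways of running one job.

\UFP\ is strongly NP-hard \cite{BSW14}. It has a \PTAS\ \cite{GMW22}, but no \EPTAS\ unless FPT${}={}$W[1] \cite{W17}. Bags make the problem APX-hard \cite{S99}, and for \BagUFP\ an $O(\log n/\log\log n)$-approximation is known \cite{GIU15}.

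Doron-Arad, Grandoni and Kulik \cite{DGK24} studied both problems with $m$ as a parameter. Consider an algorithm that computes a $(1-\eps)$-approximation for any given instance $I$ and $\eps>0$. It is a \pE\ if it takes time $f(m+1/\eps)\cdot|I|^{O(1)}$, and a \pF\ if it takes time $f(m)\cdot(|I|/\eps)^{O(1)}$. Here $f$ is computable and $|I|$ is the input length. The main theorem of \cite{DGK24} (Theorem~1.3 in the arXiv version) is a \pE\ for \BagUFP\ with running time $2^{(m/\eps^{1/\eps})^{O(1)}}\cdot|I|^{O(1)}$. They complement it by ruling out a \pF, even without bags. Their paper also gives a faster scheme for \UFP\ and a reduction from Partition to \BagUFP\ with $m=2$, which we do not revisit.

\subsection{Our Results and Techniques}

\subsubsection{The Algorithm for \BagUFP}

We prove the main theorem of \cite{DGK24} in the following stronger form (see Section~\ref{sec:bag}).

\begin{theorem}\label{thm:main}
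There is a deterministic algorithm that, given a \BagUFP\ instance $I$ with $m$ edges and $0<\eps<\frac12$, computes a $(1-\eps)$-approximate solution in time $(m/\eps)^{O(m/\eps)}\cdot|I|^{O(1)}$.
\end{theorem}

This also improves on the finer bound $(m/\eps^{1/\eps})^{O(m/\eps)}\cdot|I|^{O(1)}$ given by the analysis in \cite{DGK24}. The only outside fact in our proof is that an optimal basic solution of a linear program can be found in polynomial time.

The outline of the algorithm is that of \cite{DGK24}. A solution contains only $O(m/\eps)$ \emph{heavy} tasks, that is, tasks worth an $\Omega(\eps/m)$ fraction of the optimum. As in the scheme of Frieze and Clarke for multidimensional knapsack \cite{FC84}, one guesses these tasks and chooses the others by rounding an LP. The difficulty is to confine the guessing to a \emph{representative set} $R$ whose size does not depend on $n$, a notion due to Doron-Arad, Kulik and Shachnai \cite{DKS23a,DKS23b}. Following \cite{DGK24}, we group the tasks by subpath and approximate profit, and from each group we keep up to $q$ tasks of least demand that lie in distinct bags.

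What changes is the reason why this works. When a heavy task of the optimum is replaced by a task of $R$, the bag of the new task may already be in use. To control such collisions, the proof in \cite{DGK24} first finds a gap in the profits of the optimum by shifting over $1/\eps$ scales. It then replaces all heavy tasks simultaneously, using a bipartite matching to avoid the bags of all tasks above the gap. Finally it deletes the colliding tasks below the gap and bounds their profit. Protecting everything above the gap is what forces $q\approx m/\eps^{1/\eps}$.

We observe that no task needs protection. We replace one heavy task at a time, and the new task simply evicts the current occupant of its bag. If there are $q$ candidates in distinct bags, then one of them evicts at most a $1/q$ fraction of the profit. There are only $O(m/\eps)$ swaps, so a value of $q$ polynomial in $m/\eps$ suffices. The gap, the decomposition of the optimum, the matching and the repair step all disappear.

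Two further ingredients of \cite{DGK24} are unnecessary. We construct $R$ once, without guessing the optimal value. Also, a standard count of the positive variables in a basic solution, as in \cite{LST90}, takes the place of the theorem of Grandoni and Zenklusen \cite{GZ10} on budgeted matroid polytopes.

Swapping one element at a time is not new in itself. It appears in the exchange sets of \cite{DKS23b} and in the kernels of \cite{HW23,HKKT26}. Those swaps evict nothing, and they apply only to solutions of bounded cardinality. Allowing an eviction lets us work directly on the whole optimum. For one matroid and a \emph{single} linear constraint, Doron-Arad, Shachnai and Shmerler \cite{DSS26} recently obtained a $(1/\eps)^{O(1/\eps)}$ dependence on $\eps$, building on \cite{HL04}. They use equally spaced profit classes, as we do, but then rely on Lagrangian relaxation and matroid intersection.

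\subsubsection{Hardness for \UFP}

The lower bound (Theorem~1.4 in the arXiv version of \cite{DGK24}) has a short proof too. It is independent of the proof of Theorem~\ref{thm:main} (see Section~\ref{sec:hard}).

\begin{theorem}[\cite{DGK24}]\label{thm:hard}
If \UFP\ has a \pF\ with parameter $m$, then $\textnormal{FPT}=\textnormal{W[1]}$.
\end{theorem}

As in \cite{DGK24}, each number of a subset sum instance becomes a prefix task and a suffix task, and longer tasks earn more. The two end edges then test opposite inequalities, an idea also found in \cite{KS10,W17}. Our change is to let the capacity drop by one coarse unit at each inner vertex. This makes the auxiliary edges, the auxiliary short tasks and the three tiers of profits in \cite{DGK24} unnecessary. Starting from Perfect Code also avoids color coding.

\subsection{Preliminaries}

We write $[t]=\{1,\ldots,t\}$ and $w(S)=\sum_{i\in S}w(i)$. The bag containing task $i$ is $B(i)$. We let $\OPT$ be an optimal solution of the input instance and put $\opt=w(\OPT)$. Tasks that have zero profit or are infeasible on their own can be deleted, and we assume that some task remains. Hence $w_{\max}=\max_{i\in T}w(i)$ satisfies $0<w_{\max}\le\opt$.

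A feasible and bounded linear program $\max\{c^{\top}x : Ax=b,\ x\ge0\}$ with rational data and $r$ equations has an optimal basic solution. Such a solution has at most $r$ positive entries and can be computed in polynomial time \cite{Sch86}.

\section{A \pE\ for \BagUFP}\label{sec:bag}

This section contains the entire proof of Theorem~\ref{thm:main}. Let
\[
k=\ceil{\frac{m+2}{\eps}}
\qquad\text{and}\qquad
H=\left\{i\in T \;\middle|\; w(i)>\frac{\opt}{k}\right\}.
\]
We call the tasks of $H$ \emph{heavy}. A feasible set contains fewer than $k$ of them. The set $H$ is used only in the analysis.

\begin{lemma}\label{lem:rep}
In polynomial time one can compute a set $R\subseteq T$ with $|R|\le k^6$ such that some feasible set $S$ satisfies $S\cap H\subseteq R$ and $w(S)\ge(1-2/k)\cdot\opt$.
\end{lemma}

Section~\ref{sec:scheme} derives the theorem from this lemma, and Section~\ref{sec:rep} proves the lemma.

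\subsection{From a Representative Set to a \pE}\label{sec:scheme}

Tasks of small profit are handled by rounding down the natural LP.

\begin{lemma}\label{lem:lp}
Given a \BagUFP\ instance with $m$ edges in which all profits are at most $\theta\geq 0$, one can compute in polynomial time a feasible set whose profit is at most $m\theta$ below the optimum of that instance.
\end{lemma}

\begin{proof}
Compute an optimal basic solution of the relaxation that maximizes $\sum_i w(i)x_i$ over $x,y\ge0$ subject to
\[
y_e+\sum_{i:\,e\in P(i)}d(i)x_i=u(e)\quad(e\in E),
\qquad\qquad
y_B+\sum_{i\in B}x_i=1\quad(B\in\cB),
\]
and return the feasible set $\{i : x_i=1\}$. At most $m+|\cB|$ variables are positive. The bag equations have disjoint sets of variables, and each contains a positive one. So at most $m$ bag equations contain two or more positive variables, and each of these bags contributes at most $\theta$ to the objective. On all other bags $x$ is integral, and nothing is lost.
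\end{proof}

For a feasible set $F$ and $\theta\ge0$, define the residual instance $I_{F,\theta}$ as follows. Keep only the tasks of profit at most $\theta$ whose bag is disjoint from $F$, and lower the capacity of each edge by the demand that $F$ places on it. The scheme is Algorithm~\ref{alg:main}.

\begin{algorithm}[h]
\caption{$\pE(I,\eps)$}\label{alg:main}
Compute the set $R$ of Lemma~\ref{lem:rep}\;
\ForEach{\textnormal{feasible $F\subseteq R$ with $|F|\le k$ and each $\theta\in\{0\}\cup\{w(i): i\in T\}$}}{
Apply Lemma~\ref{lem:lp} to $I_{F,\theta}$, and call the result $L_{F,\theta}$\;
}
Return the most profitable of the sets $F\cup L_{F,\theta}$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every set $F\cup L_{F,\theta}$ is feasible by the definition of $I_{F,\theta}$. There are at most $(k^6+1)^k(n+1)$ pairs $(F,\theta)$, and each takes polynomial time. Since $k=O(m/\eps)$, this gives the stated running time.

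For the profit, take $S$ from Lemma~\ref{lem:rep}. Let $F=S\cap H$, and let $\theta$ be the largest profit in $S\setminus H$, or $0$ if this set is empty. The algorithm tries this pair, $\theta\le\opt/k$, and $S\setminus H$ is feasible for $I_{F,\theta}$. By Lemma~\ref{lem:lp},
\[
w(F\cup L_{F,\theta})\;\ge\; w(S\cap H)+w(S\setminus H)-m\theta
\;\ge\;\Bigl(1-\frac{m+2}{k}\Bigr)\opt\;\ge\;(1-\eps)\,\opt.\qedhere
\]
\end{proof}

\subsection{Constructing the Representative Set}\label{sec:rep}

The \emph{class} of a task $i$ is the pair $\bigl(P(i),\,\lceil k^2w(i)/w_{\max}\rceil\bigr)$. Thus tasks of one class have the same subpath, and their profits differ by at most $w_{\max}/k^2\le\opt/k^2$. Start with $R=\emptyset$ and scan the tasks in order of non-decreasing demand. Add the current task $i$ to $R$ unless $R$ already contains
\begin{itemize}
\item[(a)] a task with the same class and the same bag as $i$, or
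\item[(b)] $k^2$ tasks with the same class as $i$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
There are at most $(m+1)^2\le k^2$ subpaths, hence at most $k^4$ classes. By (b), $|R|\le k^6$.

Let $S$ be any feasible set and let $i\in S\setminus R$. We show how to swap $i$ for a task of $R$ while losing at most $2\,\opt/k^2$. Let $C$ consist of the tasks in the class of $i$ that were in $R$ when $i$ was rejected. For $j\in C$, obtain $S_j$ from $S$ by removing $i$, then removing the set $X_j=(S\setminus\{i\})\cap B(j)$, and then adding $j$. The set $S_j$ is feasible, because $P(j)=P(i)$, $d(j)\le d(i)$, and the bag of $j$ was emptied first. Moreover,
\[
w(S)-w(S_j)\;=\;w(i)-w(j)+w(X_j)\;\le\;\frac{\opt}{k^2}+w(X_j).
\]
If $i$ was rejected by (a), then some $j\in C$ has $B(j)=B(i)$, and so $X_j=\emptyset$. Otherwise $C$ consists of $k^2$ tasks, which lie in distinct bags by (a). The sets $X_j$ are then $k^2$ disjoint subsets of $S$, so one of them has $w(X_j)\le w(S)/k^2\le\opt/k^2$. In both cases we have the required swap.

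Now start from $S=\OPT$, and apply such a swap to a heavy task $i\in S\setminus R$ for as long as there is one. A swap removes $i$ and adds only a task of $R$. Hence the process stops after at most $|\OPT\cap H|<k$ swaps. At that point $S\cap H\subseteq R$ and $w(S)\ge\opt-k\cdot 2\,\opt/k^2=(1-2/k)\cdot\opt$.
\end{proof}

\section{A Lower Bound for \UFP}\label{sec:hard}

We turn to Theorem~\ref{thm:hard}. From here on, $k$ denotes the parameter of the following problem.

\begin{definition}
\textbf{Zero Sum:} Given integers $b_1,\ldots,b_t$ in binary and $k\in[t]$, decide whether there are $j_1,\ldots,j_k\in[t]$, not necessarily distinct, with $b_{j_1}+\cdots+b_{j_k}=0$.
\end{definition}

\begin{lemma}\label{lem:zero}
Zero Sum is \textnormal{W[1]}-hard with parameter $k$.
\end{lemma}

\begin{proof}
Perfect Code asks whether a graph has $k$ vertices whose closed neighborhoods partition its vertex set. Downey and Fellows \cite{DF95} proved that it is W[1]-hard with parameter $k$, and we use their encoding of it as a subset sum. Let the vertex set be $[t]$, and let $\Gamma(j)$ be the closed neighborhood of $j$. Put
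\[
a_j=\sum_{v\in\Gamma(j)}(k+1)^v,\qquad a=\sum_{v\in[t]}(k+1)^v,\qquad b_j=ka_j-a.
\]
Then $\sum_{i\in[k]} b_{j_i}=0$ if and only if $\sum_{i\in[k]} a_{j_i}=a$. The latter sum has no carries in base $k+1$. So it equals $a$ exactly when every vertex lies in $\Gamma(j_i)$ for precisely one $i$. This says that $j_1,\ldots,j_k$ are distinct and form a perfect code.
\end{proof}

\subsection{Reduction from Zero Sum to \UFP\ with $k+1$ Edges}

Fix a Zero Sum instance, and let $Q=kt$, $D=2k\sum_{j\in[t]}|b_j|$ and $M=2D+1$.

\medskip
\noindent\textbf{The path.} The vertices are $0,1,\ldots,k+1$, and the edges are $e_h=\{h,h+1\}$ for $0\le h\le k$. With $c_h=k(Q+t+1)-h$, the capacities are
\[
u(e_h)=Mc_h\quad\text{for }h\in\{0,k\},\qquad\qquad u(e_h)=Mc_h+D\quad\text{for }0<h<k.
\]

\noindent\textbf{The tasks.} Each task has a \emph{size} and an \emph{offset}, as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
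task & subpath & size & offset\\\hline
prefix task $z^i_j$, for $i\in[k]$ and $j\in[t]$ & from $0$ to $i$ & $Q+j+1$ & $b_j$\\
suffix task $q^i_j$, for $i\in[k]$ and $j\in[t]$ & from $i$ to $k+1$ & $Q+j$ & $-b_j$\\
each of $Q$ filler tasks & from $0$ to $k+1$ & $1$ & $0$
\end{tabular}
\end{center}
The demand of a task is $M$ times its size, plus its offset. Its profit is its size times its number of edges. The absolute values of all the offsets sum to $D<M$, so all demands are positive. Let $W=\sum_{h=0}^k c_h$.

\begin{lemma}\label{lem:reduction}
This instance has $\opt\le W$, with equality if and only if the Zero Sum instance has a solution.
\end{lemma}

\begin{proof}
For a set $S$ of tasks, let $\sigma_h$ be the total size of the tasks of $S$ that use $e_h$. Then $w(S)=\sum_h\sigma_h$. If $S$ is feasible, then $M\sigma_h-D\le Mc_h+D$, so $\sigma_h\le c_h$ by integrality. Hence $w(S)\le W$, with equality exactly when $\sigma_h=c_h$ for all $h$.

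Suppose that $\sum_i b_{j_i}=0$. Select $z^i_{j_i}$ and $q^i_{j_i}$ for every $i\in[k]$, together with $\sum_i(t-j_i)\le Q$ fillers. The edge $e_h$ is used by these fillers, by $q^i_{j_i}$ for $i\le h$, and by $z^i_{j_i}$ for $i>h$. Thus $\sigma_h=c_h$. The offsets sum to $0$ on $e_0$ and on $e_k$, and to at most $D$ on any other edge. So the set is feasible and has profit $W$.

Conversely, let $S$ be feasible with profit $W$. For $i\in[k]$ we have $\sigma_{i-1}-\sigma_i=1$. That is, the total size of the prefix tasks of $S$ ending at $i$ exceeds by one the total size of the suffix tasks of $S$ starting at $i$. In particular, some prefix task of $S$ ends at each $i\in[k]$. All prefix tasks use $e_0$ and have size at least $Q+2$, and $(k+1)(Q+2)>c_0$, so $S$ contains at most $k$ of them. Therefore exactly one ends at $i$, say $z^i_{j_i}$.

The suffix tasks of $S$ starting at $i$ then have total size $Q+j_i\le2Q$. Each has size greater than $Q$, so there is exactly one, and it is $q^i_{j_i}$. The capacity constraints of $e_0$ and $e_k$ now read
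\[
Mc_0+\sum_i b_{j_i}\le Mc_0\qquad\text{and}\qquad Mc_k-\sum_i b_{j_i}\le Mc_k,
\]
which give $\sum_i b_{j_i}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The instance above is built in polynomial time, it has $k+1$ edges, and $W=O(k^3t)$. Run a \pF\ on it with $\eps=1/(W+1)$. Profits are integers and $(1-\eps)W>W-1$, so the output has profit $W$ if and only if $\opt=W$. By Lemma~\ref{lem:reduction}, this decides Zero Sum in time $f(k+1)$ times a polynomial in the input length. Lemma~\ref{lem:zero} then gives FPT${}={}$W[1].
\end{proof}

\end{document}
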